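\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\wt}{wt}
\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\jn}{\vee}
\newcommand{\mt}{\wedge}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\Can}{\mathsf{CanCRL}}
\newcommand{\CanI}{\mathsf{CanICRL}}
\newcommand{\Tower}{\textup{\textsc{Tower}}}

\numberwithin{equation}{section}

\begin{document}

\title[Commutative cancellative residuated lattices]{Commutative cancellative residuated lattices:\\ decidability, complexity and unilinear extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the decision problem for the equational theory of commutative cancellative residuated lattices, with or without integrality: both theories are decidable, and both are \Tower-complete, hence not elementary.
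The same holds for the corresponding universal theories.
We also prove a substitute for the finite embeddability property, with subsemirings of $\bb Z^k$ in place of finite algebras, and we obtain decidability for integrally closed varieties and for classes of unilinear residuated lattices that satisfy no knotted identity.
\end{abstract}

\maketitle

\section{Introduction}

Cancellative residuated lattices include lattice-ordered groups ($\ell$-groups), their negative cones and the lattices of non-zero integrally closed monomial ideals of polynomial rings.
They form a variety \cite{BCGJT}, and its commutative members are the images of abelian $\ell$-groups under conuclei \cite{MT}.
We denote by $\Can$ the variety of commutative cancellative residuated lattices and by $\CanI$ its integral subvariety.
For background on residuated lattices and their logics, see \cite{GJKO}.

Universal theories of residuated lattices are usually decided by means of the finite embeddability property (FEP).
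In their study of unilinear residuated lattices, where cancellative monoids are the main building blocks, Galatos and Zhuang \cite[Section~5]{GZ} obtain the FEP in two ways.
For algebras of height $3$ built on an abelian group they use the residual finiteness of finitely generated abelian groups, and for other varieties they use a knotted identity $x^m \leq x^n$, which supplies a well-quasi-order.
Neither argument applies to $\Can$ or $\CanI$, as their only finite member is the trivial algebra.
No cut-free calculus has been available either, and the decidability of the equational theories of these two varieties is recorded as open in the introduction of \cite{GLM}.

The closest earlier results are the following.
Hor\v{c}\'{\i}k \cite{Hor} decided the cancellative extension of the logic MTL, whose algebras are integral and semilinear.
Gil-F\'erez, Lauridsen and Metcalfe \cite{GLM} decided the equational theory of the larger variety of integrally closed residuated lattices, using a homomorphism onto an $\ell$-group that is also our starting point.
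Recently, Draisma, Metcalfe and Santschi \cite{DMS} decided the universal theory of totally ordered commutative monoids, in a language without residuals.

Here we show that the equational and the universal theories of $\Can$ and $\CanI$ are decidable, and we determine their exact complexity.
In Section~\ref{s: weights} we use the group of \cite{GLM} to assign integer weights to monomials, and we observe that monomials of bounded weight are well-quasi-ordered.
This extends beyond the integral case the use of Dickson's Lemma by Blok and van Alten \cite{BvA}.
Section~\ref{s: dec} contains the decision procedure.
It also shows that every finite partial subalgebra of a member of $\Can$ embeds in a residuated lattice based on a finitely generated subsemiring of $(\bb Z, \max, +)^k$.

In Section~\ref{s: upper} we place the universal theories in the class \Tower, and in Section~\ref{s: lower} we show that already the equational theories are \Tower-hard.
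For comparison, the equational theory of integrally closed residuated lattices is in \textsc{PSpace} \cite{GLM}.
For integral commutative residuated lattices, \Tower-completeness is known for the quasiequational theory \cite{LS, Tan}.
We borrow from \cite{LS} the idea of producing large numbers by branching, but our countermodels have to consist of convex sets, and a further argument is needed to pass from quasi-identities to identities.

Finally, in Section~\ref{s: unilinear}, we apply the method to varieties of integrally closed residuated lattices axiomatized over $\{\jn, \cdot, 1\}$, to chains, and to compact unilinear residuated lattices in which the abelian group of \cite{GZ} is replaced by an integrally closed union of chains.

\medskip

We now fix our terminology.
\emph{All monoids and groups in this paper are commutative}, and we usually omit the adjective.
A \emph{residuated pomonoid} is a partially ordered monoid with an operation $\ra$ such that
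\[
xy \leq z \text{ iff } y \leq x \ra z.
\]
It is a \emph{residuated lattice} if the order is a lattice order and $\mt$, $\jn$ are included among the operations.
It is \emph{integral} if $x \leq 1$ for all $x$, \emph{cancellative} if its monoid is, and \emph{integrally closed} if $x \ra x = 1$ for all $x$.
Since $x(x \ra x) = x$, cancellative algebras are integrally closed.
We view $\ell$-groups, in particular $\bb Z$, as residuated lattices with $x \ra y = x^{-1}y$, and we recall that abelian $\ell$-groups are subdirect products of totally ordered groups.
The next fact is well known.

\begin{lemma}\label{l: fractions}
The $\{\jn, \cdot, 1\}$-reduct of a cancellative residuated lattice embeds in that of an $\ell$-group.
In particular, it satisfies $xy \leq x^2 \jn y^2$.
\end{lemma}

\begin{proof}
If $xz \leq yz$, then $(x \jn y)z = yz$, so $x \leq y$.
Hence the group of fractions is ordered by $x/z \leq y/z$ iff $x \leq y$, and $(x \jn y)/z$ is the join of $x/z$ and $y/z$.
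The inequality holds in totally ordered groups.
\end{proof}

We write $\neg x = x \ra 1$ and $\gamma(x) = \neg\neg x$.
The following lemma is from \cite[Section~2]{GLM}; we include the proof because we also need it without the lattice operations.

\begin{lemma}\label{l: group}
If $\m A$ is an integrally closed residuated pomonoid, then $\gamma[A]$, with the inherited order and the product $\gamma(xy)$, is a partially ordered group $\m G(\m A)$, and $\gamma$ preserves $\leq$, $\cdot$, $\ra$ and $1$.
Moreover, $x \leq \gamma(x)$, and $x \leq 1$ iff $\gamma(x) \leq 1$.
If $\m A$ is a residuated lattice, then $\gamma$ is a homomorphism onto an $\ell$-group.
\end{lemma}

\begin{proof}
The map $\gamma$ is a nucleus with $\gamma(1) = 1$, so it is increasing and preserves order, products and joins.
Since $\neg(x \cdot \neg x) = \neg x \ra \neg x = 1$, the element $\gamma(\neg x)$ is the inverse of $\gamma(x)$.
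Now $x(x \ra y) \leq y$ and $y \cdot \neg x \leq x \ra y$ give $\gamma(x \ra y) = \gamma(x)^{-1}\gamma(y)$.
Finally, $xy \cdot \neg(x \jn y) \leq x \mt y$ gives $\gamma(x) \mt \gamma(y) \leq \gamma(x \mt y)$.
\end{proof}

For a finite set $H$ of inequalities, in which an equation always counts as two inequalities, we set
\[
\eps_H = 1 \mt \bigwedge \{s \ra t : (s \leq t) \in H\}.
\]
By the local deduction theorem \cite{GJKO}, $H$ implies $s \leq t$ in a variety $\mathcal V$ of residuated lattices iff $\mathcal V$ satisfies $\eps_H^K s \leq t$ for some $K \in \bb N$.

A quantity is \emph{elementary} in $n$ if it is bounded by a tower of exponentials of fixed height with $n$ on top.
The class \Tower{} consists of the problems decidable in time bounded by a tower of $2$'s whose height is elementary in the size of the input.
Completeness refers to elementary many-one reductions, and \Tower-hard problems have no elementary algorithm \cite{Schmitz}.

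\section{Systems and weights}\label{s: weights}

Let $B$ be a finite set of variables.
A \emph{monomial} is an element of the free commutative monoid on $B$.
We write $|m|$ for the degree of $m$ and identify $m$ with its exponent vector in $\bb N^B$ when convenient.
A \emph{system} on $B$ is a finite set of conditions of the forms
\[
m \leq n, \qquad c = a \jn b, \qquad c = a \mt b, \qquad c = a \ra b,
\]
where $m, n$ are monomials and $a, b, c \in B$.
Its \emph{size} is $|B|$ plus its length, with exponents written in unary.
For a system $E$ we write $E \models m \leq n$ if every solution of $E$ in a \emph{cancellative residuated lattice} satisfies $m \leq n$, and $E \vdash m \leq n$ if every solution in an \emph{$\ell$-group} does.

A variety is closed under finite products, so a conjunction of equations implies in it a disjunction of equations iff it implies one of the disjuncts.
Hence, by naming subterms, a universal sentence reduces in elementary time to questions of whether a system $\tau$ implies $p \leq q$, where $p, q$ are variables.
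We can and will assume that $\tau$ has a variable $u$ with the conditions
\begin{equation}\label{e: u}
u \leq 1 \quad \text{and} \quad ub \leq 1, \text{ for all } b \in B.
\end{equation}
Indeed, if $u$ is a new variable, any solution extends by $u = 1 \mt \bigwedge_{b \neq u} \neg b$.
The letter $\tau$ always denotes a system of this kind.

We first record the linear algebra that governs $\vdash$.

\begin{lemma}\label{l: linear}
Let $E$ be a system.
\begin{enumerate}
\item We can compute in elementary time a finite non-empty set $W(E)$ of solutions of $E$ in $\bb Z$ such that $E \vdash m \leq n$ iff $w(m) \leq w(n)$ for all $w \in W(E)$.
\item If $E \vdash m \leq n$, there is a $K$, elementary in $|m| + |n|$ and the size of $E$, with the following property.
If $\eta \leq 1$ in an $\ell$-group, and an assignment satisfies $\eta s \leq t$ for every inequality $s \leq t$ of $E$, then it satisfies $\eta^K m \leq n$.
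\end{enumerate}
\end{lemma}

\begin{proof}
For each lattice equation of $E$ choose one of $a \leq b$ and $b \leq a$, add it to $E$, and replace the join or meet by the appropriate variable.
In additive notation each choice yields a homogeneous linear system $Lx \leq 0$ with integer coefficients, all of whose solutions solve $E$.
Let $W(E)$ consist of $0$ and of integer generators for each of these rational cones.

Clearly $E \vdash m \leq n$ implies $w(m) \leq w(n)$ for all $w \in W(E)$, so assume the latter.
By Farkas' Lemma, for each $L$ the linear form $m - n$ is a non-negative rational combination of the rows of $L$.
By Carath\'eodory's Theorem and Cramer's Rule, the sum of the coefficients can be bounded by an elementary integer $K$ \cite{Schrijver}.
Consider an assignment as in (2) in a totally ordered group, and choose $L$ according to the comparisons it satisfies.
Every row of $L$ then takes a value at most $-\eta$, so $m - n \leq -K\eta$.
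By subdirect decomposition the same holds in all $\ell$-groups.
This proves (2), and the case where $\eta$ is the identity completes (1).
\end{proof}

Given $\tau$, the \emph{weight} of a monomial $m$ is $\wt(m) = (w(m))_{w \in W(\tau)} \in \bb Z^{W(\tau)}$, where the order is coordinatewise.
We set
\[
C = \{r : \wt(r) \leq 0\} = \{r : \tau \vdash r \leq 1\},
\]
and we write $m \sqsubseteq n$ if $m = nr$ for some $r \in C$.
Thus $m \sqsubseteq n$ iff $n$ divides $m$ and $\wt(m) \leq \wt(n)$.

\begin{lemma}\label{l: wqo}
\leavevmode
\begin{enumerate}
\item If $m \sqsubseteq n$, then every solution of $\tau$ in an integrally closed residuated lattice satisfies $m \leq n$.
\item If the weights of $m_1, m_2, \ldots$ are bounded above, then $m_j \sqsubseteq m_i$ for some $i < j$.
Hence every set $S$ of monomials with weights bounded above has a finite subset $X$ such that $S \subseteq XC$.
\item We can compute in elementary time generators $r_1, \ldots, r_s \neq 1$ of the monoid $C$ and, for $c \in B$, finite sets $F_c$ with $\{m : \wt(m) \leq \wt(c)\} = F_c\, C$.
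\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{l: group}, $\gamma$ sends the solution to a solution in an $\ell$-group.
So for $r \in C$ we have $\gamma(r) \leq 1$, hence $r \leq 1$.

(2) If $z$ is an upper bound, apply Dickson's Lemma to the vectors $(m_i, z - \wt(m_i))$ in $\bb N^B \times \bb N^{W(\tau)}$.

(3) This is the standard description of the integer points of a rational polyhedron by a Hilbert basis and finitely many translates; see \cite[Chapters~16 and~17]{Schrijver}.
\end{proof}

By a \emph{semiring} we mean an algebra $(T, \jn, \cdot, 1)$ in which $\jn$ is a semilattice operation and $(T, \cdot, 1)$ is a monoid whose product distributes over $\jn$; no bottom element is required.
The next lemma produces residuals without any completion.

\begin{lemma}\label{l: residuated}
Let $\m T$ be a semiring generated by the image of $v: B \ra T$.
Assume that $v(r) \leq 1$ for all $r \in C$, and that there is a semiring homomorphism $h: \m T \ra \bb Z^{W(\tau)}$ with $h(v(m)) = \wt(m)$ for all $m$.
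Then $\m T$ is the reduct of an integrally closed residuated lattice.
\end{lemma}

\begin{proof}
Every element of $T$ is a non-empty finite join of elements $v(m)$.
By \eqref{e: u}, $u$ and all $ub$ are in $C$, so for each $x \in T$ we have $v(u)^N x \leq 1$ for large $N$.
Given $x, y \in T$, consider
\[
S_1 = \{k : v(k)x \leq y\} \quad \text{and} \quad S_2 = \{k : v(k) \leq x \text{ and } v(k) \leq y\}.
\]
If $v(m) \leq x$ and $v(n) \leq y$, then $u^N n \in S_1$ and $u^N mn \in S_2$ for large $N$, so these sets are non-empty.
Their weights are bounded by $h(y) - h(x)$ and $h(x)$, respectively.
By Lemma~\ref{l: wqo}(2) there are finite $X_i \subseteq S_i$ with $S_i \subseteq X_i C$.
Then $\bigvee v[X_1]$ is the residual $x \ra y$ and $\bigvee v[X_2]$ is the meet $x \mt y$.
If $x = y$, then $S_1 \subseteq C$, so $x \ra x = 1$.
\end{proof}

\section{Decidability and finite-dimensional models}\label{s: dec}

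By Lemma~\ref{l: fractions}, products and joins of a cancellative residuated lattice can be computed in an $\ell$-group, but meets and residuals cannot.
We will replace the equations of $\tau$ that involve $\mt$ and $\ra$ by finitely many inequalities between monomials.
Let $E_0$ be the system that consists of
\begin{itemize}
\item the monomial inequalities and the join equations of $\tau$,
\item $c \leq a$ and $c \leq b$, for each $c = a \mt b$ in $\tau$,
\item $ca \leq b$, for each $c = a \ra b$ in $\tau$, and
\item $r_j \leq 1$, for the generators $r_1, \ldots, r_s$ of $C$.
\end{itemize}
A system $E$ is \emph{sound} if it is obtained from $E_0$ by adding inequalities $m \leq n$ such that $\tau \models m \leq n$.
By Lemma~\ref{l: wqo}(1), every cancellative solution of $\tau$ solves $E$.
So, by Lemma~\ref{l: fractions}, for sound $E$ we have
\begin{equation}\label{e: sound}
m \sqsubseteq n \;\Rightarrow\; E \vdash m \leq n \;\Rightarrow\; \tau \models m \leq n \;\Rightarrow\; \wt(m) \leq \wt(n).
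\end{equation}

A \emph{gap} of $E$ is a pair $(m, c)$ such that $E \nvdash m \leq c$, and either
\begin{itemize}
\item $\tau$ contains $c = a \ra b$ and $E \vdash ma \leq b$, or
\item $\tau$ contains $c = a \mt b$, $E \vdash m \leq a$ and $E \vdash m \leq b$.
\end{itemize}
To \emph{fill} the gap is to add $m \leq c$ to $E$.
By \eqref{e: sound}, this preserves soundness.

\begin{lemma}\label{l: termination}
We can compute a sound system without gaps.
\end{lemma}

\begin{proof}
Start with $E_0$ and fill gaps for as long as there are any.
By Lemma~\ref{l: linear}(1), being a gap is a Boolean combination of linear inequalities in the exponents of $m$, so we can decide whether a gap exists, and find one if it does.
If the process were infinite, it would fill gaps $(m_1, c), (m_2, c), \ldots$ with the same $c$, in this order.
By \eqref{e: sound} we have $\wt(m_i) \leq \wt(c)$, so $m_j \sqsubseteq m_i$ for some $i < j$.
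The system $E$ in which $(m_j, c)$ is a gap already contains $m_i \leq c$, so $E \vdash m_j \leq c$, a contradiction.
\end{proof}

\begin{lemma}\label{l: model}
If $E$ is sound and has no gaps, then $\tau$ has a solution $v$ in a cancellative residuated lattice $\m T$ such that $v[B]$ generates $T$ as a subsemiring of some $\bb Z^k$, and
\[
v(m) \leq v(n) \;\text{ iff }\; E \vdash m \leq n \;\text{ iff }\; \tau \models m \leq n.
\]
\end{lemma}

\begin{proof}
Let $W = W(E) \cup W(\tau)$, define $v: B \ra \bb Z^W$ by $v(b) = (w(b))_{w \in W}$, and let $\m T$ be the subsemiring generated by $v[B]$.
The members of $W(\tau)$ solve $E$, because $\bb Z$ is cancellative.
So $v$ solves $E$, and $v(m) \leq v(n)$ iff $E \vdash m \leq n$.
Lemma~\ref{l: residuated} applies, with $h$ the projection to the coordinates in $W(\tau)$.
Thus $\m T$ is a residuated lattice, and it is cancellative as a submonoid of a group.

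The map $v$ satisfies the monomial inequalities and the join equations of $\tau$, as these belong to $E$.
If $c = a \ra b$ is in $\tau$, then $v(c)v(a) \leq v(b)$.
Moreover, $v(m)v(a) \leq v(b)$ implies $v(m) \leq v(c)$, since $(m, c)$ is not a gap.
Every element of $T$ is a join of elements $v(m)$, so $v(c) = v(a) \ra v(b)$ in $\m T$.
Meets are treated in the same way, and $v$ solves $\tau$.
Consequently $\tau \models m \leq n$ implies $v(m) \leq v(n)$, and \eqref{e: sound} gives the remaining implication.
\end{proof}

\begin{theorem}\label{t: decidable}
The universal theories of $\Can$ and $\CanI$ are decidable.
In particular, so are their equational theories.
\end{theorem}

\begin{proof}
Lemmas~\ref{l: termination}, \ref{l: model} and~\ref{l: linear}(1) decide whether $\tau \models p \leq q$.
For $\CanI$, add to $\tau$ the conditions $b \leq 1$, for all $b \in B$.
This does not change the solutions in integral algebras, and it makes the algebra $\m T$ of Lemma~\ref{l: model} integral.
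So $p \leq q$ follows from $\tau$ in $\CanI$ iff it follows from the enlarged system in $\Can$.
\end{proof}

The same construction gives a replacement for the FEP.

\begin{corollary}
Every finite partial subalgebra of an algebra $\m A \in \Can$ embeds in a residuated lattice whose $\{\jn, \cdot, 1\}$-reduct is a finitely generated subsemiring of some $\bb Z^k$, and which is integral if $\m A$ is.
\end{corollary}

\begin{proof}
Let $\tau$ consist of the partial operation tables and \eqref{e: u}, together with all $b \leq 1$ if $\m A$ is integral.
If $b \not\leq c$ in $\m A$, then $\tau \not\models b \leq c$, so the map $v$ of Lemma~\ref{l: model} is injective on the partial subalgebra.
\end{proof}

\section{The upper bound}\label{s: upper}

Dickson's Lemma alone gives a poor bound on the number of gaps to be filled.
To improve it we argue by induction on a dimension, in the manner of Rackoff \cite{Rackoff}.
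A very large monomial of bounded weight contains a high power of some $r_j$, and it can then be handled in the simpler system in which $r_j = 1$.
To return from that system we need to count how often hypotheses are used.

Let $\eps = \eps_\tau$.
An inequality $s \leq t$ has \emph{cost} at most $K$ if $\Can$ satisfies $\eps^K s \leq t$.
The cost of a system is the least $K \geq 1$ that bounds the costs of its inequalities.

\begin{lemma}\label{l: cost}
\leavevmode
\begin{enumerate}
\item The size and the cost of $E_0$ are elementary in the size of $\tau$.
\item Let $E$ be a sound system of cost $K$.
If $E \vdash m \leq c$, or if $(m, c)$ is a gap of $E$, then $m \leq c$ has cost at most $KK'$, where $K'$ is elementary in $|m|$ and the size of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an assignment in some $\m A \in \Can$.

(1) The size is bounded by Lemma~\ref{l: wqo}(3), and the conditions other than $r_j \leq 1$ have cost at most $1$.
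Apply Lemma~\ref{l: linear}(2) to $\tau \vdash r_j \leq 1$ in $\m G(\m A)$, with $\eta = \gamma(\eps)$.
We get $\gamma(\eps^K r_j) \leq 1$, hence $\eps^K r_j \leq 1$, for an elementary $K$.

(2) As $E$ involves only $\jn$, $\cdot$ and $1$, we can apply Lemma~\ref{l: linear}(2) in the group of fractions of $\m A$, with $\eta = \eps^K$.
This settles the first case.
For a gap it bounds in the same way the cost of $m \leq a \ra b$ or of $m \leq a \mt b$, and one more factor $\eps$ yields $m \leq c$.
\end{proof}

For $c \in B$, let $D_c = \{m : \tau \models m \leq c\}$.
An \emph{$N$-basis} of $\tau$ is a family of sets $X_c$ with $D_c = X_c C$, such that every $m \in X_c$ has degree at most $N$ and $m \leq c$ has cost at most $N$.
Let $R(\tau)$ be the subspace of $\bb Q^B$ spanned by the monomials $r$ for which $\tau$ contains both $r \leq 1$ and $1 \leq r$.
The \emph{dimension} of $\tau$ is the codimension of $R(\tau)$.
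For each $j$ with $r_j \notin R(\tau)$, the system
\[
\tau_j = \tau \cup \{r_j \leq 1, \; 1 \leq r_j\}
\]
has smaller dimension.

\begin{lemma}\label{l: induction}
There is an elementary function $f$ such that, if $\tau$ has size at most $N$ and an $N$-basis $(X^j_c)_{c \in B}$ is given for each $\tau_j$, then an $f(N)$-basis of $\tau$ can be computed in time $f(N)$.
\end{lemma}

\begin{proof}
In this proof `elementary' means elementary in $N$.
Let $K$ be the cost of $E_0$, so that $\eps^K r_j \leq 1$.
Then
\[
\eps^{2K} r_j \leq \eps \mt (r_j \ra 1) \mt r_j = \eps_{\tau_j}.
\]
Hence, for $m' \in X^j_c$, the inequality $m' r_j^N \leq c$ has cost at most $2KN$.
Let $E_1$ be $E_0$ together with all of these inequalities.
It is sound, and its size and cost are elementary.

Let $\Gamma$ be the maximum of $|w(b)|$ for $w \in W(\tau)$ and $b \in B$.
By \eqref{e: sound} and Lemma~\ref{l: wqo}(3), every $m \in D_c$ has the form $m_0 r_1^{k_1} \cdots r_s^{k_s}$ with $m_0 \in F_c$.
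Choose an elementary $L$ that bounds the degrees of all the $m' r_j^N$ and is so large that $|m| > L$ forces
\begin{equation}\label{e: large}
k_j \geq 2N + (N+1)\Gamma \quad \text{for some } j.
\end{equation}
We claim that for every $m \in D_c$ with $|m| > L$ one of the following holds:
\begin{enumerate}[label=(\alph*)]
\item $m = m'' r_j$, where $E_0 \vdash r_j = 1$;
\item $m \sqsubseteq m' r_j^N$, where $m' \in X^j_c$.
\end{enumerate}
Take $j$ as in \eqref{e: large}.
If $r_j \in R(\tau)$, then (a) holds, since $\ell$-groups are torsion-free.
Otherwise $\tau_j \models m \leq c$, so $m = m'r$ for some $m' \in X^j_c$ and some $r$ with $\tau_j \vdash r \leq 1$.
As $m'$ divides $m$, $|m'| \leq N$ and $k_j \geq 2N$, the monomial $m' r_j^N$ divides $m$.
To compare weights, let $w \in W(\tau)$.
If $w(r_j) = 0$, then $w$ solves $\tau_j$, so $w(m) \leq w(m') = w(m' r_j^N)$.
If $w(r_j) \leq -1$, then
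\[
w(m) \leq w(c) - (k_j - N) + N w(r_j) \leq -N\Gamma + N w(r_j) \leq w(m' r_j^N).
\]
So (b) holds, and the claim is proved.

Now let $E \supseteq E_1$ be sound, and let $(m, c)$ be a gap of $E$ with $|m|$ minimal.
Then $m \in D_c$.
Case (a) would give a smaller gap $(m'', c)$, and case (b) would give $E \vdash m \leq c$; so $|m| \leq L$.
Therefore, by starting from $E_1$ and filling gaps of degree at most $L$, we reach a system $E$ without gaps in at most $N(L+1)^N$ steps.
All systems on the way have elementary size.
By Lemma~\ref{l: cost}(2) each step multiplies the cost by an elementary factor, so the cost of $E$ is elementary.

Let $X_c = \{m : |m| \leq L \text{ and } E \vdash m \leq c\}$.
By Lemma~\ref{l: model}, this is the set of all members of $D_c$ of degree at most $L$.
The claim and induction on the degree give $D_c = X_c C$, and Lemma~\ref{l: cost}(2) bounds the costs.
All of these computations take elementary time, by Lemma~\ref{l: linear}(1).
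\end{proof}

\begin{theorem}\label{t: upper}
The universal theories of $\Can$ and $\CanI$ are in \Tower.
\end{theorem}

\begin{proof}
Let $\tau$ have size $n$.
We compute a basis of $\tau$ recursively by Lemma~\ref{l: induction}; in dimension $0$ there are no systems $\tau_j$, so the depth of the recursion is at most $n$.
We may assume that $f$ is increasing and also bounds the number and the sizes of the $\tau_j$ in terms of the size of $\tau$.
Then all systems that occur have size at most $f^{n}(n)$, where the exponent denotes iteration, and we obtain an $f^{2n+1}(n)$-basis of $\tau$.
The total time is elementary in this number, hence bounded by a tower of height $O(n)$.
Finally, $\tau \models p \leq q$ iff $p \in X_q C$.
The integral case reduces to this one as in Theorem~\ref{t: decidable}.
\end{proof}

\section{The lower bound}\label{s: lower}

We first simulate counter machines with enormous counters by a finite set of hypotheses, and then we turn the resulting quasi-identity into an identity.

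\subsection{Monomial ideals}

Let $Y$ be a finite set of \emph{letters}, and write $m_a$ for the exponent of $a \in Y$ in $m \in \bb N^Y$.
We call $I \subseteq \bb N^Y$ \emph{closed} if it is non-empty, upward closed, and contains every integer point of its convex hull.
These are the exponent sets of the non-zero integrally closed monomial ideals, and the following fact is classical.

\begin{prop}
The closed subsets of $\bb N^Y$, ordered by inclusion, form an algebra $\m N_Y \in \CanI$.
Meet is intersection, $IJ$ is the least closed set containing $I + J$, and $I \ra J = \{m : m + I \subseteq J\}$.
\end{prop}

\begin{proof}
The convex hull of a non-empty upward closed set $I$ is a polyhedron, whose integer points form the least closed set containing $I$.
It is determined by the function $\varphi_I(w) = \min_{m \in I} \langle w, m \rangle$ on $\bb R_{\geq 0}^Y$.
Since $\varphi_{IJ} = \varphi_I + \varphi_J$, we get a cancellative monoid whose identity is the top element $\bb N^Y$.
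The sets $I \cap J$ and $I \ra J$ are closed, and $IK \subseteq J$ iff $I + K \subseteq J$ iff $K \subseteq I \ra J$.
\end{proof}

We will construct a set $H$ of hypotheses in \emph{stages}.
Its variables are letters and \emph{states}.
In $\m N_Y$, where $Y$ is the set of all letters, a letter is always interpreted as the set of monomials it divides.
Each stage receives a pair $(a, P)$ of a letter and a state, introduces new variables and hypotheses, and, except for the last stage, outputs another such pair.
An interpretation of $P$ has \emph{level} $M$ if $m_a \geq M$ for every $m \in P$ that contains none of the letters introduced so far, except possibly $a$.

Within a stage, the input letter and the new letters are \emph{active}, and all other earlier letters are \emph{retired}.
We specify the interpretation of a new state by a condition that defines a closed set in the active exponents.
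The state is then interpreted as the set of all monomials that satisfy the condition \emph{or contain a retired letter}.
This set is closed, because the monomials without retired letters lie on a face of the orthant.
The hypotheses of a stage will multiply and divide only by active letters, so monomials containing a retired letter never violate them.
Thus it suffices to check the hypotheses on the active exponents, with the input state replaced by the condition $m_a \geq M$ if it has level $M$.

For derivations, note that in any residuated lattice a hypothesis $n'(n \ra Q) \leq Q'$ allows us to pass from $kn \leq Q$ to $kn' \leq Q'$.

\subsection{Exponentials and logarithms}

The \emph{exponential stage} has new letters $b, y$, new states $Q_1, Q_2, Q_3$, output $(y, Q_1)$, and hypotheses
\begin{gather*}
yP \leq Q_1, \qquad Q_1^2 \leq Q_2, \qquad b(a^2 \ra Q_2) \leq Q_2,\\
Q_2 \leq Q_3, \qquad a(b \ra Q_3) \leq Q_3, \qquad a \ra Q_3 \leq Q_1.
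\end{gather*}

\begin{lemma}\label{l: exp}
These hypotheses and $a^M \leq P$ imply $y^{2^M} \leq Q_1$.
If $P$ has level $M$, they can be satisfied in $\m N_Y$ so that the output has level $2^M$.
\end{lemma}

\begin{proof}
We show $y^{2^l} a^{M-l} \leq Q_1$ by induction on $l \leq M$; the case $l = 0$ is the first hypothesis.
If $l < M$ and $k = y^{2^{l+1}}$, we obtain successively $k a^{2(M-l)} \leq Q_2$, $k b^{M-l} \leq Q_2$, $k a^{M-l} \leq Q_3$ and $k a^{M-l-1} \leq Q_1$.

For the model, interpret $Q_1$, $Q_2$, $Q_3$ by the convex conditions
\[
m_y \geq 2^{M - m_a - m_b}, \qquad m_y \geq 2^{M + 1 - m_a/2 - m_b}, \qquad m_y \geq 2^{M + 1 - m_a - m_b}.
\]
The hypothesis $Q_1^2 \leq Q_2$ holds because $2^\alpha + 2^\beta \geq 2^{1 + (\alpha + \beta)/2}$, and the others follow by substitution.
For $m_a = m_b = 0$ the first condition is $m_y \geq 2^M$.
\end{proof}

The \emph{logarithmic stage} has new letters $b, y$, new states $Q_1, Q_2, Q_3$, output $(y, Q_3)$, and hypotheses
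\begin{gather*}
P \leq Q_1, \qquad b(a \ra Q_1) \leq Q_1, \qquad Q_1 \leq Q_2,\\
a(b^2 \ra Q_2) \leq Q_2, \qquad yQ_2 \leq Q_1, \qquad a \ra Q_1 \leq Q_3.
\end{gather*}

\begin{lemma}\label{l: log}
These hypotheses and $a^{2^M} \leq P$ imply $y^M \leq Q_3$.
If $P$ has level $2^M + 1$, they can be satisfied in $\m N_Y$ so that the output has level $M + 1$.
\end{lemma}

\begin{proof}
From $k a^{2l} \leq Q_1$ we get $k b^{2l} \leq Q_2$, then $k a^l \leq Q_2$, and then $k y a^l \leq Q_1$.
After $M$ rounds we have $y^M a \leq Q_1$, so $y^M \leq Q_3$.

For the model, interpret $Q_1$, $Q_2$, $Q_3$ by the convex conditions stating that
\[
m_a + m_b, \qquad 2m_a + m_b, \qquad m_a + m_b + 1,
\]
respectively, are at least $(2^M + 1)2^{-m_y}$.
Each hypothesis follows by substitution.
For $m_a = m_b = 0$ the last condition forces $m_y \geq M + 1$.
\end{proof}

\subsection{Counter machines}

A \emph{two-counter machine} $\mathcal M$ has finitely many states, among them $q_0$ and $q_f$, and instructions $(p, j, d, q)$ with $j \in \{1, 2\}$ and $d \in \{-1, 0, 1\}$.
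Such an instruction leads from $p$ to $q$.
For $d = \pm 1$ it adds $d$ to counter $j$, provided the result is non-negative, and for $d = 0$ it requires counter $j$ to be zero.
A configuration $(p, \theta)$, with $\theta \in \bb N^2$, is \emph{reachable} if a run leads to it from $(q_0, 0)$, and $\mathcal M$ \emph{accepts} if $(q_f, 0)$ is reachable.

The reachable counter values need not form convex sets, so we lift them to a paraboloid.
We define a machine $\mathcal M'$ with counters $x_1, x_2, x_1', x_2', z$.
Its transitions have the form $(p, J, v, q)$: if the counters in the set $J$ are zero, the machine may add $v \in \bb Z^5$ and move from $p$ to $q$, provided the result is non-negative.
We denote unit vectors by the names of the counters.
The states of $\mathcal M'$ are those of $\mathcal M$ and the instructions $I$ with $d \neq 0$, and its transitions are
\begin{itemize}
\item $(p, \emptyset, x_j - x_j', p)$, for every state $p$ of $\mathcal M$ and $j \in \{1, 2\}$;
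\item $(p, \{x_j, x_j'\}, 0, q)$, for every instruction $(p, j, 0, q)$;
\item $(p, \{x_j'\}, z, I)$, $(I, \emptyset, x_j' - x_j + 2dz, I)$ and $(I, \{x_j\}, d x_j', q)$, for every instruction $I = (p, j, d, q)$ with $d \neq 0$.
\end{itemize}
For a vector in $\bb N^5$, let $\theta = (x_1 + x_1', x_2 + x_2')$ and define the concave functions
\[
\sigma_p = z - \theta_1^2 - \theta_2^2, \qquad \sigma_I = z - 1 - 2d x_j' - \theta_1^2 - \theta_2^2,
\]
for the states $p$ of $\mathcal M$ and for $I = (p, j, d, q)$.
Every transition preserves the value of the function attached to the current state.
For the last transition of $I$ this is the identity $(\theta_j + d)^2 = \theta_j^2 + 2d\theta_j + 1$, as $\theta_j = x_j'$ at that point; for the others it is immediate.

The \emph{machine stage} has the five counters as new letters, and its output is $(a, q_f)$.
Its new states are the states of $\mathcal M'$ and a state $Z_J$ for each set $J$ of counters.
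We extend each vector $v$ by an $a$-coordinate so that its coordinates add up to $0$, and we write it as $v^+ - v^-$, where $v^+$ and $v^-$ are coprime monomials.
The hypotheses are
\[
P \leq q_0, \qquad P \leq Z_J, \qquad y(a \ra Z_J) \leq Z_J, \qquad v^+(v^- \ra (p \mt Z_J)) \leq q,
\]
for all $J$, all counters $y \notin J$, and all transitions $(p, J, v, q)$.
The use of meets for zero tests goes back to \cite{LMSS}.

\begin{lemma}\label{l: machine}
If $\mathcal M$ has an accepting run with counters at most $n$, and $N \geq 2n^2 + 2n + 1$, then these hypotheses and $a^N \leq P$ imply $a^N \leq q_f$.
If $\mathcal M$ does not accept and $P$ has level $N$, they can be satisfied in $\m N_Y$ so that the output has level $N + 1$.
\end{lemma}

\begin{proof}
The machine $\mathcal M'$ can follow the accepting run, moving $x_j'$ back to $x_j$ after each instruction.
In the states of $\mathcal M$ we then have $z = \theta_1^2 + \theta_2^2$.
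In between, $0 \leq z \leq 2n^2 + 1$, where the lower bound follows from $\theta_j^2 + 1 - 2\theta_j \geq 0$.
So $\mathcal M'$ has a run from $(q_0, 0)$ to $(q_f, 0)$ in which the sum of the counters is at most $N$.
Pad each of its counter vectors by a power of $a$ to a monomial of degree $N$.
Every such monomial that avoids $J$ is below $Z_J$.
By induction along the run, the current monomial is below the current state, and so $a^N \leq q_f$.

For the model, let
\[
K_p = \{\sigma_p > 0\} \cup \{\sigma_p = 0 \text{ and } (p, \theta) \text{ is reachable in } \mathcal M\} \subseteq \bb N^5.
\]
For $I = (p, j, d, q)$ define $K_I$ in the same way, with $\sigma_I$ in place of $\sigma_p$ and the same condition on $(p, \theta)$.
The transitions of $\mathcal M'$ preserve these sets, since they preserve $\sigma$ and either keep the pair $(p, \theta)$ or change it by an instruction of $\mathcal M$.
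Each of the sets also contains every integer point of its convex hull.
Indeed, at a convex combination of its members with positive coefficients we have $\sigma \geq 0$.
By the strict convexity of $\theta_1^2 + \theta_2^2$, equality holds only if all of these members have $\sigma = 0$ and the same $\theta$.

Interpret a state $p$ of $\mathcal M'$ by the condition that either the degree in the six active letters exceeds $N$, or it equals $N$ and the counter exponents lie in $K_p$.
Interpret $Z_J$ likewise, with the vectors that vanish on $J$ in place of $K_p$.
These conditions define closed sets.
The hypotheses involving $P$ hold because $0 \in K_{q_0}$, and the others hold because they preserve the degree and the transitions preserve the sets $K_p$.
Finally, $0 \notin K_{q_f}$, so the output has level $N + 1$.
\end{proof}

\subsection{From quasi-identities to identities}

The local deduction theorem replaces $H$ by a power $\eps_H^K$, but gives no useful bound on $K$.
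Our \emph{final stage} reduces the exponent to a constant by repeated averaging.
It has a new letter $b$, a new state $Q$, and hypotheses
\[
P \leq Q, \qquad b^2 \leq Q, \qquad a(b \ra (Q \mt ab)) \leq Q.
\]

\begin{lemma}\label{l: compress}
Let $\mathcal V$ be a variety of residuated lattices satisfying $xy \leq x^2 \jn y^2$, and let $H$ contain these hypotheses.
If $H$ implies $a^2 \leq P$ in $\mathcal V$, then $\mathcal V$ satisfies $\eps_H^5 a^2 \leq Q$.
If $P$ has level $3$, the hypotheses can be satisfied in $\m N_Y$ so that $a^2 \not\leq Q$.
\end{lemma}

\begin{proof}
Write $\eps = \eps_H$, and let $K$ be least such that $\mathcal V$ satisfies $\eps^K a^2 \leq Q$.
With $j = \lceil K/2 \rceil$ we have
\[
\eps^{j+1} ab \leq (\eps^j a)^2 \jn (\eps b)^2 \leq Q.
\]
Also $\eps^{j+1} ab \leq ab$, so $\eps^{j+1} a \leq b \ra (Q \mt ab)$, and the last hypothesis yields $\eps^{j+2} a^2 \leq Q$.
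Thus $K \leq \lceil K/2 \rceil + 2$, which means that $K \leq 5$.

For the model, interpret $Q$ by $2m_a + 3m_b \geq 6$.
The first two hypotheses hold and $a^2 \notin Q$.
A member of $Q \mt ab$ has $m_a, m_b \geq 1$ and is not $ab$, so it satisfies $2m_a + 3m_b \geq 7$.
Replacing one $b$ by $a$ lowers this quantity by $1$, so the third hypothesis holds as well.
\end{proof}

\begin{theorem}\label{t: lower}
If a variety $\mathcal V$ of commutative residuated lattices satisfies $xy \leq x^2 \jn y^2$ and contains all the algebras $\m N_Y$, then its equational theory is \Tower-hard.
\end{theorem}

\begin{proof}
Let $t_0 = 2$ and $t_{i+1} = 2^{t_i}$, and fix a language in \Tower.
Two-counter machines simulate Turing machines with counter values elementary in the running time \cite{Minsky}.
So from a word we can compute, in elementary time, a machine $\mathcal M$ and a number $k$ with the following property.
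If the word is in the language, $\mathcal M$ has an accepting run with counters at most $n$, where $2n^2 + 2n + 1 \leq t_k$; otherwise $\mathcal M$ does not accept.

Start with a pair $(a_0, P_0)$ and the hypothesis $a_0^2 \leq P_0$.
Apply $k$ exponential stages, the machine stage, $k$ logarithmic stages and the final stage, each to the output of the previous one.
Let $H$ be the set of all hypotheses, and let $(a, P)$ be the input of the final stage.

If the word is in the language, Lemmas~\ref{l: exp}, \ref{l: machine} and~\ref{l: log} derive from $H$ the inequalities with exponents $t_0, \ldots, t_k, t_k, \ldots, t_0$ for the successive pairs.
So $H$ implies $a^2 \leq P$, and $\mathcal V$ satisfies
\begin{equation}\label{e: identity}
\eps_H^5\, a^2 \leq Q
\end{equation}
by Lemma~\ref{l: compress}.
Otherwise, interpret $P_0$ as $a_0^2$.
The same lemmas give interpretations of the successive pairs with levels $t_0, \ldots, t_k, t_k + 1, \ldots, t_0 + 1 = 3$.
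By Lemma~\ref{l: compress}, $H$ has a solution in $\m N_Y$ with $a^2 \not\leq Q$.
There $\eps_H = 1$, so \eqref{e: identity} fails in $\mathcal V$.
\end{proof}

By combining Theorems~\ref{t: upper} and~\ref{t: lower} with Lemma~\ref{l: fractions}, we obtain our main result.

\begin{corollary}
The equational, quasiequational and universal theories of $\Can$ and of $\CanI$ are all \Tower-complete.
\end{corollary}

\section{Integrally closed varieties and unilinear residuated lattices}\label{s: unilinear}

Section~\ref{s: weights} does not use cancellativity.
We now apply its ideas to other classes, where the identity $x \ra x = 1$ takes over the role played by knotted identities in \cite{GZ}.
We use the decidability of Presburger arithmetic and the fact that its definable sets are the semilinear ones \cite{GS}.

\subsection{Equations over \texorpdfstring{$\{\jn, \cdot, 1\}$}{join, product and 1}}

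The model in the next proof is a variant of the residuated frame construction of \cite{GJ}, with finite sets in place of arbitrary ones.

\begin{theorem}
If a variety $\mathcal V$ is axiomatized, relative to commutative integrally closed residuated lattices, by a finite set $\Sigma$ of equations over $\{\jn, \cdot, 1\}$, then its universal theory is decidable.
\end{theorem}

\begin{proof}
By linearization \cite{GJ}, we may assume that $\Sigma$ consists of inequalities $t_0 \leq t_1 \jn \dots \jn t_l$ between monomials, with no variable repeated in $t_0$.
If $\bb Z$ fails $\Sigma$, then $\m G(\m A)$ is trivial for all $\m A \in \mathcal V$, so $\mathcal V$ is integral.
In that case we replace $W(\tau)$ by $\{0\}$, and Lemmas~\ref{l: wqo} and~\ref{l: residuated} remain valid for $\mathcal V$.
In both cases $\wt$ is a solution of $\tau$ in a member of $\mathcal V$.

Let $(D_d)_{d \in B}$ be the least family of sets of monomials such that, for all monomials $m, n$ and all $a, d \in B$:
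\begin{enumerate}
\item $d \in D_d$ and $D_d C \subseteq D_d$;
\item if $m \in D_a$ and $na \in D_d$, then $nm \in D_d$;
\item if $m \leq m'$ is in $\tau$ and $nm' \in D_d$, then $nm \in D_d$;
\item if $c = a \jn b$ is in $\tau$, then $nc \in D_d$ iff $na, nb \in D_d$;
\item if $c = a \mt b$ is in $\tau$, then $D_c = D_a \cap D_b$;
\item if $c = a \ra b$ is in $\tau$, then $n \in D_c$ iff $na \in D_b$;
\item for every instance $t_0 \leq t_1 \jn \dots \jn t_l$ of a member of $\Sigma$ with monomials substituted for the variables, $nt_1, \ldots, nt_l \in D_d$ implies $nt_0 \in D_d$.
\end{enumerate}
If $m \in D_d$, then every solution of $\tau$ in $\mathcal V$ satisfies $m \leq d$; in particular $\wt(m) \leq \wt(d)$.
To compute the family, start with $X_d = \{d\}$.
It is a Presburger question whether the sets $X_d C$ are closed under the rules.
If they are not, add a missing conclusion to the appropriate $X_d$ and repeat.
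This terminates by Lemma~\ref{l: wqo}(2).

For finite non-empty sets $X, X'$ of monomials, write $X \preceq X'$ if $\bigvee \wt[X] \leq \bigvee \wt[X']$ and, for all $n$ and $d$, $nX' \subseteq D_d$ implies $nX \subseteq D_d$.
This preorder is compatible with setwise products, and unions are joins for it.
So the quotient is a semiring $\m T$, generated by the classes $v(b)$ of the singletons $\{b\}$.
By (1) and Lemma~\ref{l: residuated}, it is an integrally closed residuated lattice.
It satisfies $\Sigma$ by (7), since $t_0$ has no repeated variables.
By (1) and (2), $v(m) \leq v(d)$ iff $m \in D_d$, and then (3)--(6) show that $v$ solves $\tau$.
Therefore $\tau$ implies $p \leq q$ in $\mathcal V$ iff $p \in D_q$.
\end{proof}

\subsection{Chains and compact unilinear residuated lattices}

Let $\m M$ be an integrally closed residuated pomonoid whose order is a disjoint union of chains.
Add a bottom $\bot$ that is absorbing for all elements and a top $\top$ that is absorbing for $M \cup \{\top\}$.
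The result $\m M^b$ is a compact unilinear residuated lattice in the sense of \cite[Section~6]{GZ}, and its residual extends that of $\m M$.
We denote by $\mathsf U$ the class of these algebras, with the bounds included in the language.
It contains the following algebras of \cite{GZ}: $\m M_{\m G}$ and $\m A \times^b \m G$, for abelian groups $\m G$ and integrally closed chains $\m A$, and the second of the two algebras built there on a finite cyclic monoid.

\begin{lemma}\label{l: orders}
Let $S$ be a semilinear set of strictly positive elements in a finitely generated totally ordered group $\m H$.
Then $\m H$ has a Presburger-definable total group order in which all elements of $S$ are strictly positive.
\end{lemma}

\begin{proof}
We use induction on the rank, the trivial group being the base case.
By H\"older's Theorem there is a non-zero order-preserving homomorphism $g: \m H \ra \bb R$; let $L$ be its kernel.
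Write $S$ additively as a finite union of sets $s + \bb N p_1 + \dots + \bb N p_l$.
Then $g$ is non-negative on all the $s$ and $p_i$.
Approximate $g$ by a rational-valued homomorphism $g'$ that vanishes on $L$ and is positive on those $s$ and $p_i$ that are not in $L$.
Then $g'$ is positive on $S \setminus L$.
Order $\m H$ first by $g'$, then by a lexicographic order of the free group $\m H/L$, and finally by the order that the induction hypothesis provides for $S \cap L$ in $L$.
\end{proof}

\begin{theorem}
The following classes of commutative algebras have decidable universal theories: the class $\mathsf U$, the class of all $\m M^b \in \mathsf U$ with $\m M$ cancellative, the integrally closed residuated chains, and the cancellative residuated chains.
\end{theorem}

\begin{proof}
Each class is finitely axiomatizable, so its valid universal sentences can be enumerated.
We show that a universal sentence that fails in the class fails in a member that can be interpreted in Presburger arithmetic.
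Such interpretations can be enumerated and checked, so decidability follows.

Let $\m M$ be as above, and let $B$ be a finite subset of $M$ containing $1$.
By adding $\neg b$ for each of its elements $b$, we may assume that $\gamma[B]$ is closed under inverses.
For a monomial $m$ over $B$, let $\pi(m)$ be its value in $\m M$ and let $\delta(m) = \gamma(\pi(m))$.
The image of $\delta$ is a finitely generated group $\m H$, and we call the sets $\delta^{-1}(h)$ \emph{fibers}.
Comparability is transitive in $\m M$ and $x \leq \gamma(x)$, so $x$ and $y$ are comparable iff $\gamma(x)$ and $\gamma(y)$ are.
Hence $\gamma(x) < \gamma(y)$ implies $x < y$, and the chains of $\m H$ are the cosets of a totally ordered subgroup $\m H_0$.

If $m$ and $n$ are in the same fiber and $n$ divides $m$, then $\pi(m) \leq \pi(n)$ by Lemma~\ref{l: group}.
So, by Dickson's Lemma, the sets
\[
D_c = \{m : \delta(m) = \delta(c) \text{ and } \pi(m) \leq c\}, \qquad c \in B,
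\]
are Presburger-definable.
We need a Presburger-definable relation $\preceq_0$ that is a union of total preorders on the fibers, is compatible with multiplication, identifies monomials with the same value, and satisfies $m \preceq_0 c$ iff $m \in D_c$.

In general, for $m, n$ in the same fiber we let $m \preceq_0 n$ mean that $kn \in D_d$ implies $km \in D_d$, for all $k$ and $d$.
This is a consequence of $\pi(m) \leq \pi(n)$, and the required properties follow.
If $\m M$ is cancellative we proceed differently.
The fractions $\pi(n)/\pi(m)$, for $m, n$ in the same fiber, form a finitely generated group, which is totally ordered by declaring such a fraction positive if $\pi(m) \leq \pi(n)$.
Its strictly positive elements of the form $(\pi(m)/c)^{\pm 1}$, with $c \in B$, form a semilinear set, because the sets $D_c$ and their complements do.
We apply Lemma~\ref{l: orders} to this set, and we let $m \preceq_0 n$ mean that $\pi(n)/\pi(m)$ is at least $1$ in the new order.

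Lemma~\ref{l: orders} also gives a Presburger-definable order $<'$ on $\m H_0$, and hence on its cosets, that agrees with the original order on $\gamma[B]$.
Define
\[
m \preceq n \quad \text{iff} \quad \delta(m) <' \delta(n) \text{ or } m \preceq_0 n.
\]
The quotient by this preorder is a pomonoid $\m M'$ whose order is a disjoint union of chains.
It is a chain if $\m M$ is, and it is cancellative if $\m M$ is.

To see that $\m M'$ is residuated, fix $m$ and $n$, and let $h = \delta(n)\delta(m)^{-1}$.
Then $km \preceq n$ iff $\delta(k) <' h$ or $k$ belongs to the set $S = \{k : km \preceq_0 n\} \subseteq \delta^{-1}(h)$.
Every monomial $r$ with $\delta(r) = 1$ satisfies $r \preceq_0 1$.
Hence $S$ contains $nm^*$ for any $m^*$ with $\delta(m^*) = \delta(m)^{-1}$, and every member of $S$ is below one of the finitely many members that are minimal under divisibility.
The largest of these is $m \ra n$.
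If $m = n$, then $h = 1$, so $\m M'$ is integrally closed.

The natural map from $B$ to $M'$ preserves and reflects the order, and it preserves $1$ and the products that are defined in $B$.
If $c = a \ra b$ in $B$, then $\delta(c) = \delta(b)\delta(a)^{-1}$.
For $k$ in the fiber of $c$ we have $ka \in D_b$ iff $k \in D_c$, so the map preserves this residual as well.
The lattice operations, and the operations involving the bounds, are determined by the order.
Thus $B$ embeds in $\m M'$ in the case of chains, and $B \cup \{\bot, \top\}$ embeds in $(\m M')^b$ in general.
\end{proof}

\begin{corollary}
The varieties of semilinear commutative cancellative residuated lattices and of semilinear commutative integrally closed residuated lattices have decidable universal theories.
\end{corollary}

\begin{proof}
The members of each variety are subdirect products of chains in the variety.
So the theorem decides its quasi-identities, and hence its universal sentences.
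\end{proof}

\end{document}
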